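\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
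\title[An operator model for hyperbolic domains]{An operator model for hyperbolic domains and a question of Crouzeix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om_\al$ be the convex domain bounded by a branch of hyperbola with
asymptotic sector $S_\al=\{\abs{\arg z}<\al\}$. We give an explicit model for
the operators with numerical range in $\cl{\Om_\al}$: they are the direct
summands of $\frac12(X+X^{-1})$, where $X$ has numerical range in $\cl{S_\al}$.
We use it to answer Crouzeix's question whether the two domains have the same
spectral constants. The dimension-free constants, scalar and complete, agree for
every $\al$. The constants for $d\times d$ matrices do not: if $\al\le\pi/7$ and
$d$ is large, that of the hyperbola is strictly larger.
\end{abstract}
\maketitle

\section{Introduction}

Given a convex domain $\Om\ne\C$ and $d\ge1$, let $C(\Om,d)$ be the least
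constant $K$ such that
\begin{equation}\label{eq:def}
\norm{f(A)}\le K\sup_{z\in\Om}\abs{f(z)}
\end{equation}
for all bounded holomorphic functions $f$ on $\Om$ and all $d\times d$ matrices
$A$ whose numerical range $W(A)$ lies in $\Om$. Rational functions give the same
constant. Allowing matrix-valued functions of any size, one obtains
$C_\cb(\Om,d)$. These numbers are non-decreasing in $d$ and depend only on the
shape of $\Om$. Their suprema over $d$ are denoted by $C(\Om)$ and $C_\cb(\Om)$.
We refer to \cite{BCD06,Cr16} for their basic properties. Crouzeix's conjecture
$C(\Om)\le2$ was proved by Jin and by Lorist and Schwenninger \cite{LS26}, and
its complete version in \cite{OAI26}; see \cite{PT26} for an account. The exact
constants are known for very few domains. For the sectors
\[
S_\al:=\{z\ne0:\abs{\arg z}<\al\},\qquad 0<\al<\pi/2,
\]
first studied by Crouzeix and Delyon \cite{CD03}, Putinar and Tsikalas obtained
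the following estimates.

\begin{thmA}[{\cite[Theorem~C]{PT26}}]
For all $\al$ one has $C_\cb(S_\al)\le\max\{\sqrt2,\sqrt{4-8\al/\pi}\}$.
If $\al<\pi/4$, then $C(S_\al)\ge2^{1-2\al/\pi}$.
\end{thmA}

Consider now the domain
\[
\Om_\al:=\Big\{z:\ \Re z>0,\quad
\frac{(\Re z)^2}{\cos^2\al}-\frac{(\Im z)^2}{\sin^2\al}>1\Big\}.
\]
Every convex domain bounded by a branch of hyperbola has the shape of some
$\Om_\al$. Scaling shows that $C(S_\al,d)\le C(\Om_\al,d)$
\cite[Section~4]{Cr16}, and the upper bound of Beckermann and Crouzeix
\cite{BC07} is the same for the two domains. Crouzeix asked whether
\begin{equation}\label{eq:question}
C(\Om_\al,d)=C(S_\al,d)
\end{equation}
(see the open problems in \cite{Cr16}). We show that the answer is positive if
the dimension is left free, and negative if it is fixed.

\begin{theorem}\label{thm:equal}
For all $\al\in(0,\pi/2)$ and all $d\ge1$,
\[
C(S_\al,d)\le C(\Om_\al,d)\le C(S_\al,2d),
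\]
and the same holds for $C_\cb$. In particular, $C(\Om_\al)=C(S_\al)$ and
$C_\cb(\Om_\al)=C_\cb(S_\al)$.
\end{theorem}

\begin{theorem}\label{thm:strict}
If $0<\al\le\pi/7$, then $C(\Om_\al,d)>C(S_\al,d)$ for all sufficiently
large $d$.
\end{theorem}

Both results come from a model. The Joukowski map
$\psi(\zeta):=\frac12(\zeta+\zeta^{-1})$ satisfies $\psi^{-1}(\Om_\al)=S_\al$,
and it identifies the points $\zeta$ and $1/\zeta$. The model lifts operators
through this two-sheeted covering. For an operator $T$ with $\norm T<1$, put
$D_T:=(I-T^*T)^{1/2}$ and
\[
A_T:=D_T^{-1}\big(\cos\al\,(I+T^*T)+i\sin\al\,(T+T^*)\big)D_T^{-1}.
\]

\begin{theorem}[Model theorem]\label{thm:model}
For a bounded operator $A$ on a Hilbert space $H$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $W(A)\subset\cl{\Om_\al}$.
\item $A$ is unitarily equivalent to $A_T$ for some $T$ on $H$ with $\norm T<1$.
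\item There is an invertible operator $X$ on $H\oplus H$ with
$W(X)\subset\cl{S_\al}$ such that $\psi(X)=A\oplus A'$ for some operator $A'$
on $H$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:equal} is a quick consequence of (iii). For
Theorem~\ref{thm:strict}, we take a matrix that is extremal for the sector,
move it far from the vertex, and perturb it inside the hyperbolic class. Passing
to the hyperbola costs a term of order $t^{\pi/(2\al)}$, where $t$ is a small
parameter. The perturbation gains a term of order $t$ or $t^3$, unless the
matrix satisfies three algebraic identities. We show that these identities force
it to be of size $2\times2$. No knowledge of the value of $C(S_\al,d)$ is needed
in this argument.

Let us mention the closest earlier work. Statement (ii) is an analogue of Ando's
description of the operators of numerical radius one \cite{An73}. The idea of
lifting through the Joukowski map is due to Agler, Lykova and Young
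\cite{ALY24}, who relate in this way the operators with numerical range in an
ellipse to the Douglas--Paulsen operators of an annulus. Theorem~\ref{thm:model}
is the hyperbolic counterpart of their result. Our proof that extremal matrices
exist adapts the splitting argument used by Crouzeix for bounded domains
\cite[Sections~2 and~5]{Cr16}.

Section~\ref{sec:model} contains the proof of the model theorem.
In Section~\ref{sec:extremal} we study the extremal matrices for a sector.
Theorems~\ref{thm:equal} and~\ref{thm:strict} are proved in
Section~\ref{sec:consequences}, where we also find the exact constant of the
rectangular hyperbola.

\section{An explicit model for operators with numerical range in $\cl{\Om_\al}$}
\label{sec:model}

Write complex numbers as $z=e^{i\al}\xi+e^{-i\al}\eta$ with $\xi,\eta\in\R$.
In these coordinates,
\[
S_\al=\{\xi>0,\ \eta>0\},\qquad \Om_\al=\{\xi>0,\ \eta>0,\ 4\xi\eta>1\}.
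\]
Hence $z\in\cl{\Om_\al}$ if and only if $\lambda^2\xi-\lambda+\eta\ge0$ for all
real $\lambda$. In the same way, every bounded operator has a unique
decomposition $A=e^{i\al}P+e^{-i\al}Q$ with $P,Q$ self-adjoint. The inclusion
$W(A)\subset\cl{S_\al}$ means that $P,Q\ge0$, and $W(A)\subset\cl{\Om_\al}$
means that
\begin{equation}\label{eq:pencil}
\lambda^2P-\lambda I+Q\ge0\qquad(\lambda\in\R).
\end{equation}

We begin with a way of producing such operators. The freedom in the choice of
$B$ will be essential in Section~\ref{sec:consequences}.

\begin{lemma}\label{lem:produce}
Let $X$ be invertible, with $W(X)\subset\cl{S_\al}$. If $B$ is a bounded
operator such that $\abs{\ip{Bu}u}\ge1$ for all unit vectors $u$, then
\[
W\big(\tfrac12(X+B^*X^{-1}B)\big)\subset\cl{\Om_\al}.
\]
\end{lemma}

\begin{proof}
Write $X=e^{i\al}P+e^{-i\al}Q$ with $P,Q\ge0$. Take a unit vector $u$ and put
$w=X^{-1}Bu$. The coordinates of the number
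$\frac12\ip{(X+B^*X^{-1}B)u}u=\frac12(\ip{Xu}u+\ip w{Xw})$ are given by
\[
2\xi=\ip{Pu}u+\ip{Qw}w,\qquad 2\eta=\ip{Pw}w+\ip{Qu}u.
\]
They are non-negative, and the Cauchy--Schwarz inequality gives
\[
1\le\abs{\ip{Xw}u}\le\norm{P^{1/2}u}\norm{P^{1/2}w}
+\norm{Q^{1/2}w}\norm{Q^{1/2}u}\le2\sqrt{\xi\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Assume (i), so that \eqref{eq:pencil} holds; in particular $P,Q\ge0$. We apply
Rosenblum's operator Fej\'er--Riesz theorem \cite{Ro68}, transferred to the real
line by the Cayley transform. It provides a Hilbert space $E$ and bounded
operators $G_1,G_2\colon H\to E$ such that
\[
\lambda^2P-\lambda I+Q=(\lambda G_1-G_2)^*(\lambda G_1-G_2)\qquad(\lambda\in\R),
\]
where the factor is outer. In particular, $\lambda G_1-G_2$ has dense range for
$\Im\lambda>0$. Comparing coefficients, we get
\[
P=G_1^*G_1,\qquad Q=G_2^*G_2,\qquad G_1^*G_2+G_2^*G_1=I.
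\]
Put $G=G_1+G_2$. Then $G^*G=P+Q+I\ge I$, so $\lambda G_1-G_2$ is uniformly
bounded below for $\lambda$ near $-1$. When also $\Im\lambda>0$, it is therefore
invertible, with uniformly bounded inverse. It follows that $G$ is invertible,
and we may identify $E$ with $H$.

Set $T=(G_1-G_2)G^{-1}$. Then $G^*(I-T^*T)G=2I$. Hence $\norm T<1$ and
$V_0=2^{-1/2}D_TG$ is unitary. Since $G_1=\frac12(I+T)G$ and
$G_2=\frac12(I-T)G$, we obtain
\[
A=e^{i\al}G_1^*G_1+e^{-i\al}G_2^*G_2=V_0^*A_TV_0,
\]
which is (ii).

Now assume (ii); we may suppose that $A=A_T$. On $H\oplus H$ consider
\[
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
U=\begin{pmatrix}\cos\al&i\sin\al\\ i\sin\al&\cos\al\end{pmatrix},\quad
Z=\begin{pmatrix}I&T^*\\T&I\end{pmatrix}
\begin{pmatrix}D_T^{-1}&0\\0&D_{T^*}^{-1}\end{pmatrix}.
\]
The operator $Z$ is invertible and $Z^*JZ=J$. The operator $U$ is unitary, with
spectrum $\{e^{\pm i\al}\}$, and $JU^{-1}J=U$. Thus $X=Z^*UZ$ is invertible,
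$W(X)\subset\cl{S_\al}$, and
\[
X^{-1}=JZ^*J\,U^{-1}JZJ=JXJ.
\]
Therefore $\psi(X)$ is the block diagonal part of $X$. Its first entry is $A_T$,
and (iii) follows.

Finally, (iii) implies (i) by Lemma~\ref{lem:produce} with $B=I$.
\end{proof}

\section{Extremal matrices for the sector}
\label{sec:extremal}

Fix $\al\in(0,\pi/2)$, and put $s=\pi/(2\al)$ and $c(d)=C(S_\al,d)$. A matrix
$X$ will be called \emph{admissible} if $W(X)\subset\cl{S_\al}$ and
$\sigma(X)\subset S_\al$. By a \emph{Schur function} we mean a holomorphic
function on $S_\al$ bounded by $1$. We say that $d\ge2$ is \emph{critical} if
$c(d)>c(d-1)$; in this case $c(d)>c(1)=1$.

For $\Om=S_\al$ or $\Om=\Om_\al$, the inequality \eqref{eq:def} remains true
when $W(A)\subset\cl\Om$ and $f$ is also holomorphic near $\sigma(A)$. To see
this, apply it to $A+\ep I$ and let $\ep\downarrow0$. We use this remark freely.

\begin{lemma}\label{lem:limit}
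Let $d$ be critical. Suppose that $X_n$ are admissible $d\times d$ matrices and
$f_n$ are Schur functions, with $\norm{f_n(X_n)}\to c(d)$ and $X_n\to X\ne0$.
Then $X$ is admissible.
\end{lemma}

\begin{proof}
Clearly $W(X)\subset\cl{S_\al}$. Suppose that $X$ has an eigenvalue
$\zeta\in\partial S_\al$. It lies on the boundary of $W(X)$, so
$\ker(X-\zeta I)$ reduces $X$.

If $X\ne\zeta I$, the Riesz projections of $X_n$ for a small disc around $\zeta$
converge to the orthogonal projection onto this kernel. Hence $\C^d$ is the
direct sum of two proper invariant subspaces of $X_n$, the angle between which
tends to $\pi/2$. The restriction of $f_n(X_n)$ to each of them has norm at most
$c(d-1)$. So $c(d)\le c(d-1)$, a contradiction.

If $X=\zeta I$, then $\zeta\ne0$, and the part of $S_\al$ in a small disc around
$\zeta$ is a half-disc $G$. After a rigid motion of the plane, we may assume that
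$G$ is an upper half-disc centred at $0$, that $\Im X_n\ge0$ and that $X_n\to0$.
For large $n$, the spectrum of $X_n$ is in $G$ and that of $X_n^*$ is outside
$\cl G$. Hence
\[
f_n(X_n)=\int_{\partial G}f_n(z)\,\mu_n(z)\,dz,\qquad
\mu_n(z):=\frac{(z-X_n)^{-1}-(z-X_n^*)^{-1}}{2\pi i}.
\]
For real $z$ we have
$\mu_n(z)=\frac1\pi(z-X_n)^{-1}(\Im X_n)(z-X_n^*)^{-1}\ge0$, and
$\int_\R\mu_n=I$. So the integral over the diameter has norm at most $1$. On the
semicircle, $\mu_n\to0$ uniformly. We get $c(d)\le1$, again a contradiction.
\end{proof}

We call $(X,f)$ an \emph{extremal pair} of size $d$ if $X$ is an admissible
$d\times d$ matrix, $\norm{f(X)}=c(d)$, and
\begin{equation}\label{eq:blaschke}
f(z)=b\Big(\frac{z^s-1}{z^s+1}\Big)
\end{equation}
for a finite Blaschke product $b$. With such a pair we always fix unit vectors
$x,y$ such that $f(X)x=c(d)y$ and $f(X)^*y=c(d)x$, and we put
\[
R:=xx^*-yy^*.
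\]
If $d$ is critical, the spectral radius of $f(X)$ is smaller than $c(d)$. Thus
$x$ and $y$ are linearly independent, and $R$ has rank two. For any matrix $L$,
the derivative of $Y\mapsto f(Y)$ at $X$ in the direction $LX-XL$ is
$Lf(X)-f(X)L$. Consequently,
\begin{equation}\label{eq:commutator}
\frac d{d\ep}\Big|_{\ep=0}\ip{f\big(X+\ep(LX-XL)\big)x}y=-c(d)\tr(LR).
\end{equation}

\begin{lemma}\label{lem:exist}
If $d$ is critical, there exists an extremal pair $(X,f)$ of size $d$. For any
such pair, $X=V^*UV$, where $V$ is invertible and
$U=e^{i\al}I\oplus e^{-i\al}I$ with respect to an orthogonal decomposition
$\C^d=H_1\oplus H_2$.
\end{lemma}

\begin{proof}
Take a maximizing sequence $(X_n,f_n)$. By scaling we may assume that
$\norm{X_n}=1$. Along a subsequence, $X_n\to X$ and $f_n\to f$ locally uniformly.
By Lemma~\ref{lem:limit}, $X$ is admissible, and so $\norm{f(X)}=c(d)$. The
matrix $f(X)$ depends on finitely many values of $f$ and its derivatives. By the
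Nevanlinna--Pick--Carath\'eodory interpolation theorem, these can be matched by
a function of the form \eqref{eq:blaschke}.

Let $(X,f)$ be any extremal pair. In the decomposition $X=e^{i\al}P+e^{-i\al}Q$,
the matrices $P,Q\ge0$ have no common null vector, since $X$ is invertible. So
they can be diagonalized by one congruence:
\[
X=V^*\diag(\zeta_1,\dots,\zeta_d)V,\qquad \zeta_j\in\cl{S_\al},\quad
\abs{\zeta_j}=1.
\]
Suppose that some $\zeta_j$, say $\zeta_1$, is in $S_\al$. Let $X(\lambda)$ be
obtained from $X$ by replacing $\zeta_1$ with $\lambda$. For $\lambda\in S_\al$
this matrix is admissible. Indeed, if $X(\lambda)v=\zeta v$ with $\norm v=1$ and
$\zeta\in\partial S_\al$, the equality $\zeta=\ip{X(\lambda)v}v$ forces the first
coordinate of $Vv$ to vanish. Then $Xv=\zeta v$, which is impossible.

The function $\lambda\mapsto\ip{f(X(\lambda))x}y$ is holomorphic on $S_\al$,
bounded by $c(d)$, and equal to $c(d)$ at $\zeta_1$. Hence it is constant. As
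$\lambda\to0$, the matrices $X(\lambda)$ tend to a non-zero singular matrix,
contrary to Lemma~\ref{lem:limit}. Thus $\zeta_j=e^{\pm i\al}$ for all $j$.
\end{proof}

From now on, $d$ is critical and $X,f,R,V,U$ are as above. All block matrices
refer to $H_1\oplus H_2$. We put
\[
\Ga:=VV^*=\begin{pmatrix}\Ga_1&\Ga_0\\ \Ga_0^*&\Ga_2\end{pmatrix},\qquad
\Delta:=VRV^*.
\]
The next lemma expresses the first order conditions for a maximum.

\begin{lemma}\label{lem:first}
There are $N_1\ge0$ on $H_1$ and $N_2\ge0$ on $H_2$ such that
$N=N_1\oplus(-N_2)$ satisfies $\Delta=i(\Ga N-N\Ga)$.
\end{lemma}

\begin{proof}
Define the matrix $M$ by requiring that, for all $E$,
\[
\frac d{d\ep}\Big|_{\ep=0}\ip{f(X+\ep E)x}y=-c(d)\tr(ME).
\]
By \eqref{eq:commutator}, $R=XM-MX$.

For any $L$ and small real $\ep$, the matrix $(I+\ep L)^*X(I+\ep L)$ is
admissible. Since $X$ maximizes $\Re\ip{f(\cdot)x}y$ among admissible matrices,
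$\Re\tr(M(L^*X+XL))=0$. As $L$ is arbitrary, $(XM)^*=-MX$. In terms of
$M_0=VMV^*$, this says that $M_0^*=-M_0U^2$. Taking adjoints, we find
$M_0=U^{-2}M_0U^2$. Since $e^{2i\al}\ne e^{-2i\al}$, the matrix $M_0$ is block
diagonal. Therefore $M_0U=UM_0=iN$, where $N$ is Hermitian and block diagonal.

The matrix $X+\ep V^*vv^*V$ is also admissible, for any vector $v$ and small
$\ep>0$. Hence $\Re M_0\ge0$. The two blocks of $\Re M_0$ are those of $N$
multiplied by $\sin\al$ and $-\sin\al$, respectively. So $N$ has the required
signs. Finally, $XM=V^*(iN)V^{*-1}$ and $MX=V^{-1}(iN)V$, which gives the formula
for $\Delta$.
\end{proof}

We can now prove the rigidity statement on which Theorem~\ref{thm:strict} rests.

\begin{proposition}\label{prop:rigid}
Let $d$ be critical and let $(X,f)$ be an extremal pair of size $d$. If
$X^kRX^k$ is Hermitian for $k=-1,1,2$, then $d=2$.
\end{proposition}

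\begin{proof}
For a Hermitian matrix $Y$, the matrices $UYU$ and $U^{-1}YU^{-1}$ are Hermitian
exactly when the diagonal blocks of $Y$ vanish. In that case $UYU=Y$. Now
\[
XRX=V^*U\Delta UV,\qquad
X^{-1}RX^{-1}=V^{-1}U^{-1}(\Ga^{-1}\Delta\Ga^{-1})U^{-1}V^{*-1}.
\]
The first identity gives $U\Delta U=\Delta$, whence
$X^2RX^2=V^*U(\Ga\Delta\Ga)UV$. So the three matrices
\[
\Delta=i(\Ga N-N\Ga),\qquad
\Ga^{-1}\Delta\Ga^{-1}=i(N\Ga^{-1}-\Ga^{-1}N),\qquad \Ga\Delta\Ga
\]
have zero diagonal blocks. We exploit them in turn. We will use that
$uv^*=vu^*$ and $u\ne0$ imply $v\in\C u$.

From the first matrix, $N_j$ commutes with $\Ga_j$ for $j=1,2$. Since $\Delta$
has rank two, its upper right block has rank one. Thus there are non-zero vectors
$p\in H_1$ and $q\in H_2$ such that
\begin{equation}\label{eq:sylvester}
N_1\Ga_0+\Ga_0N_2=pq^*,\qquad \Delta=-i(pq^*-qp^*).
\end{equation}

From the second matrix, $N_1$ commutes with the upper left block of $\Ga^{-1}$,
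which is $(\Ga_1-\Ga_0\Ga_2^{-1}\Ga_0^*)^{-1}$. Hence it commutes with
$\Ga_0\Ga_2^{-1}\Ga_0^*$. By \eqref{eq:sylvester}, this commutator equals
$pu^*-up^*$, where $u=\Ga_0\Ga_2^{-1}q$. Arguing in the same way with $N_2$, we
obtain
\begin{equation}\label{eq:second}
\Ga_0\Ga_2^{-1}q\in\C p,\qquad \Ga_0^*\Ga_1^{-1}p\in\C q.
\end{equation}

The third matrix is $-i\big((\Ga p)(\Ga q)^*-(\Ga q)(\Ga p)^*\big)$. Its
diagonal blocks give
\begin{equation}\label{eq:third}
\Ga_0q\in\C\,\Ga_1p,\qquad \Ga_0^*p\in\C\,\Ga_2q.
\end{equation}

Let $E_\mu$ and $F_\nu$ be the spectral projections of $N_1$ and $N_2$, and put
$p_\mu=E_\mu p$, $q_\nu=F_\nu q$. By \eqref{eq:sylvester},
\[
(\mu+\nu)E_\mu\Ga_0F_\nu=p_\mu q_\nu^*.
\]
In particular $p_0q_0^*=0$. Our relations are symmetric under the exchange of
$H_1$ and $H_2$, so we may assume that $q_0=0$. As $\Ga_2$ commutes with each
$F_\nu$, it follows that
\[
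\Ga_0\Ga_2^{-1}q=\sum_\mu\Big(\sum_{\nu>0}
\frac{\ip{\Ga_2^{-1}q_\nu}{q_\nu}}{\mu+\nu}\Big)p_\mu .
\]
The inner sum is a strictly decreasing function of $\mu\ge0$. By
\eqref{eq:second}, only one $p_\mu$ can be non-zero. For this $\mu$,
\[
\Ga_0q=\Big(\sum_{\nu>0}\frac{\norm{q_\nu}^2}{\mu+\nu}\Big)p
\]
is a non-zero multiple of $p$. Now \eqref{eq:third} gives $\Ga_1p\in\C p$, and
then \eqref{eq:second} gives $\Ga_0^*p\in\C q$. The last vector is not zero,
because $\ip{\Ga_0^*p}q=\ip p{\Ga_0q}\ne0$. Using \eqref{eq:third} once more, we
get $\Ga_2q\in\C q$.

We have shown that the span $\mathcal L$ of $p$ and $q$ is invariant under $\Ga$.
It is also invariant under $U$, and it is the range of $\Delta$. Hence
$V^{-1}\mathcal L$ is the span of $x$ and $y$, and
\[
XV^{-1}\mathcal L=V^*\mathcal L=V^{-1}\Ga\mathcal L=V^{-1}\mathcal L.
\]
Restricting $X$ to this two-dimensional subspace, we obtain
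$c(d)=\norm{f(X)x}\le c(2)$. Since $d$ is critical, $d=2$.
\end{proof}

\section{Consequences of the model}
\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
A compact subset of $S_\al$ is contained in $t\Om_\al$ for small $t>0$, and
$t\Om_\al\subset S_\al$. This gives the first inequality.

For the second one, let $A$ be a $d\times d$ matrix with $W(A)\subset\Om_\al$,
and let $F$ be a scalar or matrix-valued holomorphic function on $\Om_\al$,
bounded by $1$. Take the $2d\times2d$ matrix $X$ given by
Theorem~\ref{thm:model}~(iii). For $\ep>0$, the function
$F_\ep(\zeta)=F(\psi(\zeta)+\ep)$ is holomorphic near
$\cl{S_\al}\setminus\{0\}$ and bounded by $1$ on $S_\al$. Since $F(A+\ep I)$ is
a direct summand of $F_\ep(X)$, its norm is at most $C(S_\al,2d)$ in the scalar
case, and at most $C_\cb(S_\al,2d)$ in general. Let $\ep\downarrow0$.
\end{proof}

Every bound for the sector thus passes to the hyperbola. Theorem~A and the
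estimate $C(S_\al,2)\ge\pi\sin\al/(2\al)$ of \cite[Section~4]{Cr16} give the
following.

\begin{corollary}\label{cor:rect}
One has $C_\cb(\Om_\al)\le\max\{\sqrt2,\sqrt{4-8\al/\pi}\}$. For the rectangular
hyperbola,
\[
C(\Om_{\pi/4},d)=C_\cb(\Om_{\pi/4},d)=C(S_{\pi/4},d)=\sqrt2\qquad(d\ge2).
\]
\end{corollary}

We turn to Theorem~\ref{thm:strict}, keeping the notation of
Section~\ref{sec:extremal}. The next result shows that the equality
\eqref{eq:question} imposes the identities of Proposition~\ref{prop:rigid}.

\begin{proposition}\label{prop:perturb}
Let $(X,f)$ be an extremal pair of size $d$, and suppose that
$C(\Om_\al,d)\le c(d)$. Then $X^kRX^k$ is Hermitian for every integer $k$ with
$2\abs k-1<s$.
\end{proposition}

\begin{proof}
The pair $(X^{-1},f(1/z))$ is also extremal, with the same vectors $x,y$. So it
suffices to show that
\[
M_k:=\Im(X^{-k}RX^{-k})=0\qquad\text{whenever }k\ge1\text{ and }2k-1<s.
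\]
For real $t$ and Hermitian $K$, put
\[
A(t,K):=X+t(I+iK)^*X^{-1}(I+iK).
\]
By the implicit function theorem, the equation
\begin{equation}\label{eq:Y}
Y+tY^{-1}=A(t,K)
\end{equation}
has a solution $Y=Y(t,K)$ close to $X$, which is real analytic near
$(t,K)=(0,0)$. It satisfies $Y(0,K)=Y(t,0)=X$. In what follows $t>0$ and $K$ are
small, and all $O$-estimates are uniform in them. We bound $\Re\ip{f(Y)x}y$ from
above and then compute it to first order in $K$.

Lemma~\ref{lem:produce}, applied to $t^{-1/2}X$ and $B=I+iK$, shows that the
numerical range of $A(t,K)$ lies in the closure of $2\sqrt t\,\Om_\al$. The map
$\zeta\mapsto\zeta+t/\zeta$ is a two-sheeted branched covering of this domain by
$S_\al$, with involution $\zeta\mapsto t/\zeta$. Hence
\[
g_t(\zeta+t/\zeta):=f(\zeta)f(t/\zeta),\qquad\zeta\in S_\al,
\]
defines a holomorphic function on $2\sqrt t\,\Om_\al$, bounded by $1$. Since
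$\sigma(Y)\subset S_\al$, equation \eqref{eq:Y} and the hypothesis give
\[
\norm{f(Y)f(tY^{-1})}=\norm{g_t(A(t,K))}\le c(d).
\]
By \eqref{eq:blaschke}, $f(z)=b(-1)+O(\abs z^s)$ as $z\to0$, and
$\abs{b(-1)}=1$. The Cauchy formula then yields $f(tY^{-1})=b(-1)I+O(t^s)$.
Therefore
\begin{equation}\label{eq:loss}
\Re\ip{f(Y)x}y\le c(d)+O(t^s).
\end{equation}

Let $\dot Y$ be the derivative of $Y(t,\cdot)$ at $0$ in the direction $K$.
Differentiating \eqref{eq:Y}, we get
\[
\dot Y-tX^{-1}\dot YX^{-1}=itX^{-1}(KX-XK)X^{-1}.
\]
Summing the Neumann series, we obtain
\[
\dot Y=LX-XL,\qquad L:=i\sum_{j\ge1}t^jX^{-j}KX^{-j}.
\]
The analytic function $Y-X$ vanishes for $t=0$ and for $K=0$. So
$\dot Y=O(t\norm K)$ and $Y=X+\dot Y+O(t\norm K^2)$. By \eqref{eq:commutator},
\[
\Re\ip{f(Y)x}y=c(d)+c(d)\sum_{j\ge1}t^j\tr(KM_j)+O(t\norm K^2).
\]
Comparing this with \eqref{eq:loss}, we find a constant $\gamma$ such that
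\begin{equation}\label{eq:balance}
\sum_{j\ge1}t^j\tr(KM_j)\le\gamma\,(t\norm K^2+t^s).
\end{equation}

We conclude by induction on $k$. Suppose that $M_j=0$ for $1\le j<k$ and that
$2k-1<s$. Take $K=\ep t^{k-1}M_k$ in \eqref{eq:balance}, with $\ep>0$ small.
Dividing by $t^{2k-1}$ and letting $t\downarrow0$, we get
\[
\ep\tr(M_k^2)\le\gamma\,\ep^2\norm{M_k}^2 .
\]
Since $\ep$ is arbitrarily small, $M_k=0$.
\end{proof}

\begin{theorem}\label{thm:precise}
Let $0<\al<\pi/6$. If $C(S_\al,d)>C(S_\al,2)$, then $C(\Om_\al,d)>C(S_\al,d)$.
\end{theorem}

\begin{proof}
Let $d'$ be the least integer with $c(d')=c(d)$. Then $d'$ is critical and
$3\le d'\le d$. By Lemma~\ref{lem:exist}, there is an extremal pair $(X,f)$ of
size $d'$. If $C(\Om_\al,d)\le c(d)$, then also $C(\Om_\al,d')\le c(d')$. Since
$s>3$, Proposition~\ref{prop:perturb} shows that $X^kRX^k$ is Hermitian for
$\abs k\le2$. Proposition~\ref{prop:rigid} now gives $d'=2$, a contradiction.
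\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By Theorem~\ref{thm:precise}, it is enough to check that $C(S_\al)>C(S_\al,2)$.
Let $X$ be a matrix with $W(X)\subset S_\al$. The numerical ranges of
$e^{\pm i(\pi/2-\al)}X$ lie in the right half-plane, where
$\abs{\Im\log z}<\pi/2$. By von Neumann's inequality, the imaginary parts of
their logarithms have norm at most $\pi/2$. Hence $\norm{\Im\log X}\le\al$.

It follows that $C(S_\al,2)$ is at most the constant of a strip for $2\times2$
matrices. Crouzeix computed the latter to be $1.58765\ldots$ (see \cite{Cr04} and
\cite[Section~4]{Cr16}). On the other hand, Theorem~A gives
$C(S_\al)\ge2^{5/7}>1.64$ for $\al\le\pi/7$.
\end{proof}

Combining the two main theorems, we also learn something about the sector itself.

\begin{corollary}
If $0<\al\le\pi/7$, then $C(S_\al,2d)>C(S_\al,d)$ for all large $d$. In
particular, the constant $C(S_\al)$ is not attained in any finite dimension.
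\end{corollary}

\begin{remark}
Theorem~\ref{thm:strict} disproves \eqref{eq:question}, while
Corollary~\ref{cor:rect} shows that it does hold for $\al=\pi/4$ and all $d$.
We have not determined all the angles for which it holds. By
Theorem~\ref{thm:equal}, a sufficient condition is $C(S_\al)=C(S_\al,2)$, and by
Theorem~\ref{thm:precise} this condition is also necessary when $\al<\pi/6$. We
do not know whether it is satisfied for $\al>\pi/4$.
\end{remark}

\end{document}
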